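\documentclass{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Generalized affine Springer fibers and the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives short proofs of the two theorems of Kottwitz and Viehmann that
compute their generalized affine Springer fibers over a root valuation stratum.
Both are deduced from a version for lattices of Chevalley's argument for the
conjugacy of Cartan subalgebras. In each case only the valuation of the
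discriminant turns out to matter.
\end{abstract}

\maketitle

\section{Introduction}
Fix a complex connected reductive group $G$ and a maximal torus $A$, with Lie
algebras $\mathfrak g$ and $\mathfrak a$, root system $R$ and Weyl group $W$. Put
$\mathcal O=\mathbb C[[\epsilon]]$ and $F=\mathbb C((\epsilon))$. Following
Goresky-Kottwitz-MacPherson \cite{gkm}, we attach to a function
$r:R\to\mathbb Z$ the set
\[
\mathfrak a(F)_r:=\{u\in\mathfrak a(F):\val\alpha(u)=r(\alpha)
\text{ for all }\alpha\in R\}.
\]
When this set is nonempty, $r$ is called a \emph{root valuation function}, and the
$G(F)$-conjugates of the elements of $\mathfrak a(F)_r$ form the \emph{root
valuation stratum} $\mathfrak g(F)_r$.

The affine Springer fibers of Kazhdan and Lusztig \cite{kl} are discrete over
$\mathfrak a(F)_0$. Kottwitz and Viehmann \cite{kv} found two ways of modifying
the definition so that the fibers become discrete over $\mathfrak a(F)_r$ instead.
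The main results of their paper are the computations of these two kinds of fibers,
and our purpose is to prove both results more simply.

One kind of fiber lies in a partial affine flag manifold. It is defined by bounding
the elementary divisors of $\ad(u)$ on a parahoric subalgebra. By Theorem 8.1 of
\cite{kv}, for $u\in\mathfrak a(F)_r$ it consists of the points coming from the
apartment of $A$. The proof there combines a linear version of Katz's Hodge-Newton
decomposition \cite{katz} with a criterion for a point of the building to come from
a Levi subgroup, which in turn rests on Arthur's orthogonal sets and a calculation
in semisimple rank $1$. We recover the result in Theorem \ref{thm.fibers}, using
only one of the $|R|$ bounds that define the fiber.

The other kind of fiber is built from a \emph{root valuation lattice} $\Lambda$ in
$\mathfrak g(F)$ and its connected normalizer $K$. It is computed by the
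Conjugation Theorem \cite[Theorem 12.1]{kv}, according to which an element of
$\Lambda\cap\mathfrak g(F)_{r'}$ is $K$-conjugate into $\mathfrak a(F)_r$ as soon
as $r'$ satisfies a family of inequalities. The proof in \cite{kv} is an induction
along a chain of Levi subgroups. It uses the classification of root valuation
lattices, concave functions, maximal tori in certain proalgebraic groups, and the
topological Jordan decomposition. We need none of these, and we obtain a little
more. Writing $D$ for the discriminant, we show in Theorem \ref{thm.conj} that
\[
\Ad(K)\,\mathfrak a(F)_r=\Bigl\{u\in\Lambda:\val D(u)\le
\sum_{\alpha\in R}r(\alpha)\Bigr\}.
\]
Thus one inequality suffices, and $u$ need not be assumed split.

Here is the idea. Call a regular semisimple $u\in\Lambda$ \emph{transversal} if
$\Lambda$ is the sum of $[\Lie K,u]$ and the centralizer of $u$ in $\Lambda$. The
$K$-conjugates of that centralizer then fill an open dense subset of $\Lambda$.
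Two such subsets meet, so any two transversal elements have $K$-conjugate
centralizers. To prove that $u$ is transversal one has to bound the inverse of
$\ad(u)$ on its image. After multiplication by $D(u)$ this inverse is a polynomial
in $u$, so it is enough to bound it for generic $u$. But a generic element of a
root valuation lattice is conjugate into $\mathfrak a(F)$, where the bound can be
read off from the roots.

The argument with two dense subsets is the one by which Chevalley proved the
conjugacy of Cartan subalgebras (see \cite{chevalley} and
\cite[Ch.~VII, \S3]{bourbaki}); we combine it with the usual successive
approximation of Hensel's lemma. The density of $\Ad(K)\mathfrak a(F)_r$ in
$\Lambda$ was observed in \cite[\S11]{kv}. In the proof of Theorem
\ref{thm.fibers} we keep from \cite{kv} the plan of showing first that the
parahoric subalgebra is stable under projection to $\mathfrak a(F)$, and our use
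of the Iwasawa decomposition corresponds to their Lemma 6.1. What is new here is
the passage from the discriminant to transversality, and the reduction of both
theorems to a single conjugacy statement. No result of \cite{kv} is used. The
Hodge-Newton decompositions and the constructions of root valuation lattices in
that paper are of independent interest, and we do not reprove them.

Section \ref{sec.disc} contains two lemmas from linear algebra. In section
\ref{sec.trans} we prove the conjugacy statement for transversal elements.
Sections \ref{sec.fibers} and \ref{sec.conj}, which are independent of each other,
apply it to the two kinds of fibers.

\section{Linear algebra of $\ad(u)$}\label{sec.disc}

\subsection{Notation}
Put $\ell=\dim A$ and $N=|R|$, so that $\dim\mathfrak g=N+\ell$. The root space
of $\alpha\in R$ is denoted by $\mathfrak g_\alpha$. We write $\mathcal N$ for the
normalizer of $\mathfrak a(F)$ in $G(F)$; then $\mathcal N/A(F)=W$, and
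$\mathcal N/A(\mathcal O)$ is the extended affine Weyl group $W\ltimes X_*(A)$. A
lattice is a free $\mathcal O$-submodule of full rank.

For $u\in\mathfrak g(F)$ we define the discriminant $D(u)\in F$, a polynomial
$h_u\in F[t]$, and an endomorphism $E(u)$ of $\mathfrak g(F)$ by
\begin{equation}\label{eq.char}
\det(t-\ad u)=t^\ell\bigl(D(u)-t\,h_u(t)\bigr),\qquad E(u):=h_u(\ad u).
\end{equation}
Both $D$ and $E$ are polynomial in $u$, and for $g\in G(F)$ we have
\begin{equation}\label{eq.equiv}
D(\Ad(g)u)=D(u),\qquad E(\Ad(g)u)=\Ad(g)E(u)\Ad(g)^{-1}.
\end{equation}

Recall that $u$ is regular semisimple exactly when $D(u)\neq0$. In that case its
centralizer $\mathfrak t_u$ in $\mathfrak g(F)$ is a Cartan subalgebra, and $u$ is
conjugate into $\mathfrak a$ over an algebraic closure of $F$. We then write $p_u$
for the projection of $\mathfrak g(F)$ onto $\mathfrak t_u$ with kernel
$[u,\mathfrak g(F)]$.

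\subsection{Two lemmas}
The first lemma says that $D(u)^{-1}E(u)$ inverts $\ad(u)$ on its image.

\begin{lemma}\label{lem.E}
The following two statements hold.
\begin{enumerate}
\item Let $a\in\mathfrak a(F)$. Then $D(a)=\prod_{\alpha\in R}\alpha(a)$, and
$E(a)$ acts on $\mathfrak a(F)$ by $0$ and on $\mathfrak g_\alpha(F)$ by
$\prod_{\beta\ne\alpha}\beta(a)$.
\item If $D(u)\neq0$, then $v=p_u(v)+[u,D(u)^{-1}E(u)v]$ for all
$v\in\mathfrak g(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $D(a)-t\,h_a(t)=\prod_{\alpha\in R}(t-\alpha(a))$. Since $R=-R$, this is
an even polynomial in $t$, which gives the formula for $D(a)$ and shows that
$h_a(0)=0$. Setting $t=\alpha(a)$ gives $\alpha(a)h_a(\alpha(a))=D(a)$. This is a
polynomial identity in $a$, so we may cancel $\alpha(a)$, and (1) follows. To
prove (2) we extend scalars and conjugate $u$ into $\mathfrak a$. The identity is
then clear from (1), both on $\mathfrak a$ and on each root space.
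\end{proof}

\begin{lemma}\label{lem.cramer}
Suppose that $D(u)\ne0$, and let $L$ be a lattice in $\mathfrak g(F)$ such that
$\wedge^N\ad(u)$ maps $\wedge^NL$ into $D(u)\wedge^NL$. Then $p_u(L)\subset L$.
\end{lemma}
\begin{proof}
Use an $\mathcal O$-basis of $L$ to write endomorphisms as matrices. The
hypothesis says that all $N\times N$ minors of $\ad(u)$ lie in $D(u)\mathcal O$.
The Laurent expansion of $(t-\ad u)^{-1}$ at $t=0$ begins with $t^{-1}p_u$. Hence
$D(u)p_u$ is the coefficient of $t^{\ell-1}$ in
$\det(t-\ad u)\,(t-\ad u)^{-1}$. By Cramer's rule each entry of this last matrix
is, up to sign, a minor of $t-\ad u$ of size $N+\ell-1$. The coefficient of
$t^{\ell-1}$ in such a minor is a signed sum of $N\times N$ minors of $\ad(u)$.
Therefore $p_u$ has entries in $\mathcal O$.
\end{proof}

\section{Conjugacy of centralizers of transversal elements}\label{sec.trans}

\subsection{Setup}\label{sub.setup}
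Let $K$ be a bounded proalgebraic subgroup of $G(F)$. Thus $K$ preserves a lattice
$L$ in some faithful representation of $G(F)$, and is the inverse limit of its
images in the groups $GL(L/\epsilon^mL)$, these images being algebraic groups over
$\mathbb C$. We assume that the Lie algebra $\mathfrak k$ of $K$ is a lattice in
$\mathfrak g(F)$. For $X\in\mathfrak k$ and $n\ge1$ the element $\epsilon^nX$ of
$\mathfrak k$ is nilpotent on each $L/\epsilon^mL$. Therefore $\exp(\epsilon^nX)$
lies in $K$, and it acts trivially on $L/\epsilon^nL$.

Let $\Lambda$ be a $K$-stable lattice in $\mathfrak g(F)$, so that
$[\mathfrak k,\Lambda]\subset\Lambda$. We write $v\mapsto\bar v$ for reduction to
the complex vector space $\bar\Lambda=\Lambda/\epsilon\Lambda$. The image $\bar K$
of $K$ in $GL(\bar\Lambda)$ is an algebraic group, whose Lie algebra is the image
of $\mathfrak k$.

\subsection{Thick subsets}
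Say that a subset of $\Lambda$ is \emph{thick} if it contains the preimage of a
nonempty Zariski open subset of $\bar\Lambda$. A finite intersection of thick
subsets is thick, and in particular nonempty.

\begin{lemma}\label{lem.gauss}
Let $f:\mathfrak g(F)\to F$ be a nonzero polynomial function. Then $\val f$ has a
minimum on $\Lambda$, and attains it on a thick subset. Consequently a lower bound
for $\val f$ that holds on some thick subset holds on all of $\Lambda$.
\end{lemma}
\begin{proof}
In the coordinates given by a basis of $\Lambda$, write $f=\epsilon^mf_0$, where
$f_0$ has coefficients in $\mathcal O$ and nonzero reduction $\bar f_0$. For
$v\in\Lambda$ we have $\val f(v)\ge m$, with equality when
$\bar f_0(\bar v)\ne0$.
\end{proof}

\subsection{Key lemma}
\begin{definition}
An element $u\in\Lambda$ is \emph{transversal} if $D(u)\ne0$ and
\[
\Lambda=[\mathfrak k,u]+(\Lambda\cap\mathfrak t_u).
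\]
\end{definition}

\begin{lemma}\label{lem.key}
If $u$ is transversal, then $\Ad(K)(\Lambda\cap\mathfrak t_u)$ is thick.
\end{lemma}
\begin{proof}
Put $V=\Lambda\cap\mathfrak t_u$ and let $\bar V$ be its image in $\bar\Lambda$.
The elements $\bar v\in\bar V$ for which
$[\mathfrak k,\bar v]+\bar V=\bar\Lambda$ form a Zariski open subset
$\bar V^\circ$ of $\bar V$, and it contains $\bar u$. The action map
$\bar K\times\bar V^\circ\to\bar\Lambda$ has surjective differential at each point
$(1,\bar v)$, hence by equivariance at every point. Its image is therefore open
and nonempty. We will show that any $w\in\Lambda$ whose reduction lies in this
image is $K$-conjugate into $V$.

Some $K$-conjugate $w_1$ of $w$ is congruent modulo $\epsilon\Lambda$ to an
element $v_1\in V$ with $\bar v_1\in\bar V^\circ$. Suppose inductively that
$w_n=v_n+\epsilon^ny$ with $v_n\in V$, $\bar v_n=\bar v_1$ and $y\in\Lambda$.
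Choose $X_n\in\mathfrak k$ and $v'\in V$ such that $y\equiv[X_n,v_n]+v'$ modulo
$\epsilon\Lambda$, and put
\[
k_n=\exp(-\epsilon^nX_n),\qquad w_{n+1}=\Ad(k_n)w_n,\qquad
v_{n+1}=v_n+\epsilon^nv'.
\]
Then
\[
w_{n+1}\equiv w_n-\epsilon^n[X_n,v_n]\equiv v_{n+1}\pmod{\epsilon^{n+1}\Lambda},
\]
so the induction continues. The products $k_n\cdots k_1$ converge to an element
$k\in K$, and $\Ad(k)w_1=\lim v_n$ lies in $V$.
\end{proof}

\begin{proposition}\label{prop.chev}
If $u,u'\in\Lambda$ are transversal, then
$\mathfrak t_{u'}=\Ad(k)\mathfrak t_u$ for some $k\in K$.
\end{proposition}
\begin{proof}
By the last two lemmas the sets $\Ad(K)(\Lambda\cap\mathfrak t_u)$,
$\Ad(K)(\Lambda\cap\mathfrak t_{u'})$ and $\{w\in\Lambda:D(w)\ne0\}$ are thick, so
they have a common element $w$. The only Cartan subalgebra containing $w$ is
$\mathfrak t_w$. It is therefore $K$-conjugate both to $\mathfrak t_u$ and to
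$\mathfrak t_{u'}$.
\end{proof}

\section{Fibers in partial affine flag manifolds}\label{sec.fibers}

\subsection{Review of parahoric subalgebras}
A point $y$ in the building of $G(F)$ determines a parahoric subgroup $K_y$, which
fixes $y$, and its Lie algebra $\mathfrak k_y$. We have
$\mathfrak k_{gy}=\Ad(g)\mathfrak k_y$. The apartment of $A$ is stable under
$\mathcal N$, and for $y$ in this apartment $\mathfrak k_y$ is the direct sum of
$\mathfrak a(\mathcal O)$ and lattices in the root spaces. Let $U$ be the
unipotent radical of a Borel subgroup containing $A$. We will use the Iwasawa
decomposition \cite[2.9, 7.3.1]{bt} in the following form: every point of the
building is $U(F)$-conjugate to a point of the apartment of $A$.

\subsection{Definition of the fibers}
Fix a point $x$ in the apartment of $A$ and a root valuation function $r$. Let
$r_1\le\dots\le r_N$ be the values of $r$, counted with multiplicity. For
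$u\in\mathfrak g(F)$ let $Y_{r,x}(u)$ be the set of $g\in G(F)/K_x$ such that
\begin{equation}\label{eq.hodge}
\bigl(\wedge^i\ad(u)\bigr)\bigl(\wedge^i\mathfrak k_{gx}\bigr)\subset
\epsilon^{r_1+\dots+r_i}\wedge^i\mathfrak k_{gx}
\end{equation}
for $i=1,\dots,N$. In \cite[\S8]{kv} this condition is expressed as an inequality
for the Hodge point of $\ad(u)$, and $Y_{r,x}(u)$ appears as the fiber over $u$ of
a map $\pi_{r,x}$. A root valuation function $r'$ is \emph{weakly equivalent} to
$r$ if it has the same values with the same multiplicities.

\subsection{Computation of the fibers}
The equivalence of (1) and (4) below, together with the last assertion, is Theorem
8.1 of \cite{kv}.

\begin{theorem}\label{thm.fibers}
Let $u\in\mathfrak a(F)_{r'}$, with $r'$ weakly equivalent to $r$. For
$g\in G(F)$ the following four conditions are equivalent.
\begin{enumerate}
\item $gK_x\in Y_{r,x}(u)$.
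\item The inclusion \eqref{eq.hodge} holds for $i=N$.
\item $g\in\mathcal NK_x$.
\item $gx$ lies in the apartment of $A$.
\end{enumerate}
In particular, if $K_x$ is an Iwahori subgroup, then $Y_{r,x}(u)$ is in natural
bijection with $W\ltimes X_*(A)$.
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (3) implies (4). If (4) holds, then $\ad(u)$ is
diagonal in a suitable basis of $\mathfrak k_{gx}$, and its nonzero entries have
valuations $r_1,\dots,r_N$. So (4) implies (1).

Now assume (2). Since $\val D(u)=r_1+\dots+r_N$, Lemma \ref{lem.cramer} shows that
$\mathfrak k_{gx}$ is stable under $p_u$, the projection onto $\mathfrak a(F)$
along the root spaces. Write $gx=nz$ with $n\in U(F)$ and $z$ in the apartment,
and choose a regular element $H\in\mathfrak a(\mathbb C)$. Then
$H\in\mathfrak k_z$, so $\Ad(n)H\in\mathfrak k_{gx}$. As $\Ad(n)H-H$ lies in
$(\Lie U)(F)$, we get
\[
H=p_u(\Ad(n)H)\in\mathfrak k_{gx}.
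\]

Thus $H$ and $H'=\Ad(g^{-1})H$ both lie in $\mathfrak k_x$. Each of $\ad(H)$,
$\ad(H')$ is diagonalizable with eigenvalues in $\mathbb C$. Its eigenprojections
are then complex polynomials in it, so $\mathfrak k_x$ is the sum of its
intersections with the eigenspaces. The nonzero eigenvalues being units, $H$ and
$H'$ are transversal for $K=K_x$ and $\Lambda=\mathfrak k_x$. Proposition
\ref{prop.chev} provides $k\in K_x$ with
$\Ad(g^{-1})\mathfrak a(F)=\Ad(k)\mathfrak a(F)$. Hence $gk\in\mathcal N$, which
proves (3).

The last assertion follows from (3), because $\mathcal N\cap K_x=A(\mathcal O)$
when $K_x$ is an Iwahori subgroup.
\end{proof}

\section{Conjugation Theorem for root valuation lattices}\label{sec.conj}

\subsection{Review of root valuation lattices}
As in \cite[\S11]{kv}, we now take $G$ to be semisimple. Fix a root valuation
function $r$ and a function $\lambda:R\to\mathbb Z$, and put
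\begin{gather*}
\mathfrak a(F)_{\ge r}:=\{a\in\mathfrak a(F):\val\alpha(a)\ge r(\alpha)
\text{ for all }\alpha\in R\},\\
\Lambda:=\mathfrak a(F)_{\ge r}\oplus\bigoplus_{\alpha\in R}
\epsilon^{\lambda(\alpha)}\mathfrak g_\alpha(\mathcal O).
\end{gather*}
Let $K$ be the identity component of the stabilizer of $\Lambda$ in $G(F)$. It is
a bounded proalgebraic subgroup containing $A(\mathcal O)$, and its Lie algebra is
the lattice $\mathfrak k=\{X\in\mathfrak g(F):[X,\Lambda]\subset\Lambda\}$. So we
are in the situation of subsection \ref{sub.setup}.

By definition, $\Lambda$ is a \emph{root valuation lattice} if the conjugation map
$K\times\mathfrak a(F)_r\to\Lambda$ is a submersion. We assume this from now on.
Surjectivity of the differential at $(1,a)$ means that
\begin{equation}\label{eq.subm}
[\mathfrak k,a]+\mathfrak a(F)_{\ge r}=\Lambda,
\end{equation}
so every $a\in\mathfrak a(F)_r$ is transversal. Since $\mathfrak k$ is stable
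under $A(\mathbb C)$, it is the sum of its intersections with $\mathfrak a(F)$ and
the root spaces. Taking $\alpha$-components in \eqref{eq.subm}, we find that
\begin{equation}\label{eq.k}
\mathfrak k\cap\mathfrak g_\alpha(F)=
\epsilon^{\lambda(\alpha)-r(\alpha)}\mathfrak g_\alpha(\mathcal O).
\end{equation}

\subsection{Statement and proof of the theorem}
Put $\delta=\sum_{\alpha\in R}r(\alpha)$.

\begin{theorem}\label{thm.conj}
Every $u\in\Lambda$ satisfies $\val D(u)\ge\delta$. Equality holds if and only if
$u$ is $K$-conjugate to an element of $\mathfrak a(F)_r$.
\end{theorem}
\begin{proof}
We claim that for all $u\in\Lambda$
\begin{equation}\label{eq.bound}
D(u)\in\epsilon^\delta\mathcal O\qquad\text{and}\qquad
E(u)\Lambda\subset\epsilon^\delta\mathfrak k.
\end{equation}
First let $u\in\mathfrak a(F)_{\ge r}$. By Lemma \ref{lem.E}(1) we have
$\val D(u)\ge\delta$, and $E(u)$ kills $\mathfrak a(F)$ and multiplies
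$\mathfrak g_\alpha(F)$ by a scalar of valuation at least $\delta-r(\alpha)$. In
view of \eqref{eq.k} this gives \eqref{eq.bound}. Since $K$ preserves $\Lambda$
and $\mathfrak k$, it follows from \eqref{eq.equiv} that \eqref{eq.bound} holds on
$\Ad(K)\mathfrak a(F)_{\ge r}$. This set is thick, by Lemma \ref{lem.key} applied
to any element of $\mathfrak a(F)_r$. The claim now follows from Lemma
\ref{lem.gauss}, applied to $D$ and to the matrix entries of $E$ with respect to
bases of $\Lambda$ and $\mathfrak k$.

Suppose that $\val D(u)=\delta$, and let $v\in\Lambda$. By \eqref{eq.bound} the
element $X=D(u)^{-1}E(u)v$ lies in $\mathfrak k$. By Lemma \ref{lem.E}(2) the
element $v-[u,X]$ of $\Lambda$ lies in $\mathfrak t_u$. Thus $u$ is transversal.
So are the elements of $\mathfrak a(F)_r$, and Proposition \ref{prop.chev} yields
$k\in K$ such that
\[
a:=\Ad(k^{-1})u\in\Lambda\cap\mathfrak a(F)=\mathfrak a(F)_{\ge r}.
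\]
The inequalities $\val\alpha(a)\ge r(\alpha)$ add up to the equality
$\val D(a)=\delta$, so each of them is an equality, and $a\in\mathfrak a(F)_r$.
The converse is clear.
\end{proof}

\subsection{Consequences}
The first corollary is the Conjugation Theorem in the form given in
\cite[Theorem 12.1]{kv}.

\begin{corollary}
Let $r'$ be a root valuation function such that
\[
|\{\alpha\in R:r'(\alpha)\ge n\}|\le|\{\alpha\in R:r(\alpha)\ge n\}|
\]
for every integer $n$, and let $u\in\Lambda\cap\mathfrak g(F)_{r'}$. Then $u$ is
$K$-conjugate to an element of $\mathfrak a(F)_r$, and $r'$ lies in the $W$-orbit
of $r$.
\end{corollary}
\begin{proof}
Let $m$ be an integer below all the values of $r$ and $r'$. Then
\[
\val D(u)=\sum_{\alpha\in R}r'(\alpha)
=mN+\sum_{n>m}|\{\alpha\in R:r'(\alpha)\ge n\}|\le\delta,
\]
so Theorem \ref{thm.conj} gives the first assertion. It follows that an element of
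$\mathfrak a(F)_{r'}$ is $G(F)$-conjugate to an element of $\mathfrak a(F)_r$.
Both have centralizer $\mathfrak a(F)$, so the conjugating element lies in
$\mathcal N$, and this gives the second assertion.
\end{proof}

The second corollary describes the corresponding fibers. Let $W_r$ be the
stabilizer of $r$ in $W$, and let $\mathcal N_r$ be its preimage in $\mathcal N$.

\begin{corollary}
For $u\in\mathfrak a(F)_r$ we have
\[
\{g\in G(F)/K:\Ad(g^{-1})u\in\Lambda\}=\mathcal N_rK/K.
\]
This set is the quotient of $W_r\ltimes X_*(A)$ by the image of
$\mathcal N_r\cap K$.
\end{corollary}
\begin{proof}
If $\Ad(g^{-1})u\in\Lambda$, then by Theorem \ref{thm.conj} there is $k\in K$ with
$\Ad((gk)^{-1})u\in\mathfrak a(F)_r$, and this forces $gk\in\mathcal N_r$. The
reverse inclusion holds because $\mathcal N_r$ preserves $\mathfrak a(F)_r$. For
the last statement, note that $A(\mathcal O)\subset K$ and that
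$\mathcal N_r/A(\mathcal O)=W_r\ltimes X_*(A)$.
\end{proof}

\begin{thebibliography}{GKM09}

\bibitem[Bou75]{bourbaki}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 7 et 8}, Hermann,
Paris, 1975.

\bibitem[BT72]{bt}
F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. I}, Publ.
Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[Che41]{chevalley}
C.~Chevalley, \emph{An algebraic proof of a property of Lie groups}, Amer. J.
Math. \textbf{63} (1941), 785--793.

\bibitem[GKM09]{gkm}
M.~Goresky, R.~Kottwitz, and R.~MacPherson, \emph{Codimensions of root valuation
strata}, Pure Appl. Math. Q. \textbf{5} (2009), 1253--1310.

\bibitem[Kat79]{katz}
N.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979),
113--163.

\bibitem[KL88]{kl}
D.~Kazhdan and G.~Lusztig, \emph{Fixed point varieties on affine flag manifolds},
Israel J. Math. \textbf{62} (1988), 129--168.

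\bibitem[KV12]{kv}
R.~Kottwitz and E.~Viehmann, \emph{Generalized affine Springer fibres}, J. Inst.
Math. Jussieu \textbf{11} (2012), 569--609. Section and theorem numbers refer to
arXiv:1003.2135.

\end{thebibliography}

\end{document}
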